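\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathcal T}

\title[Double exponential growth for 2D Euler]{A short proof of double exponential growth for the two dimensional Euler equation in a disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kiselev and \v Sver\'ak that the vorticity gradient of a smooth Euler flow in a disk can grow double exponentially for all times. The dynamics is reduced to one differential inequality for one explicit function, which also yields the maximal growth rate $2/\pi$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The vorticity $\omega$ of an ideal incompressible fluid in a disk $D$ is transported by the velocity $u$ that it generates:
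\begin{equation}\label{euler}
\partial_t\omega+(u\cdot\nabla)\omega=0,\qquad
u(x,t)=\nabla^\perp\int_D G_D(x,y)\,\omega(y,t)\,dy,\qquad \omega(\cdot,0)=\omega_0 .
\end{equation}
Here $\nabla^\perp=(\partial_{x_2},-\partial_{x_1})$, and $G_D$ is the Dirichlet Green's function of $\Delta$, so that $u$ is tangent to $\partial D$.

Smooth solutions of \eqref{euler} are global, and their gradients grow at most double exponentially in time; this goes back to Wolibner \cite{Wol} and H\"older \cite{Hol}. Examples of unbounded and of linear growth were found by Yudovich (see \cite{Yud}) and Nadirashvili \cite{Nad}. On the torus, Denisov \cite{Den} obtained double exponential growth over long finite time intervals by perturbing the singular flow of Bahouri and Chemin \cite{BC}. Kiselev and \v Sver\'ak \cite{KS} then showed that in a disk such growth can last forever.

Their result was carried over to other symmetric domains by Xu \cite{Xu}, and to the hemisphere by Cao, Fan and Qin \cite{CFQ}. Zlato\v s \cite{Z2} proved it on the half-plane, and showed that for $\|\omega_0\|_{L^\infty}=1$ the largest possible growth rate of $\log\log\|\nabla\omega\|_{L^\infty}$ is $2/\pi$. He also stated the extension to symmetric smooth domains, leaving the adjustments to the reader. By a different construction, Chen and Zhang \cite{CZ} recently obtained double exponential growth for a solution of infinite energy in the whole plane.

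The purpose of this paper is to give a simpler proof of the main theorem of \cite{KS}.

\begin{theorem}[Kiselev--\v Sver\'ak]\label{mainthm}
Let $D$ be a unit disk. There are a constant $c>0$ and a smooth $\omega_0$ with $\|\nabla\omega_0\|_{L^\infty}/\|\omega_0\|_{L^\infty}>1$ for which the solution of \eqref{euler} obeys
\begin{equation}\label{main1}
\frac{\|\nabla\omega(\cdot,t)\|_{L^\infty}}{\|\omega_0\|_{L^\infty}}\ge
\left(\frac{\|\nabla\omega_0\|_{L^\infty}}{\|\omega_0\|_{L^\infty}}\right)^{c\exp(c\|\omega_0\|_{L^\infty}t)}
\qquad\text{for all } t\ge0 .
\end{equation}
\end{theorem}

We obtain \eqref{main1} with $\|\omega_0\|_{L^\infty}=1$ and with the exponent $\frac18\exp(2t/\pi)$, so one can take $c=1/8$.

The scenario is that of \cite{KS}. The vorticity is odd, the flow has a hyperbolic point on the boundary, and a region where $\omega=1$ spreads over more and more scales under the strain that it creates. In \cite{KS}, as in the later account \cite{Kis}, this region is a trapezoid. Its two vertical sides move with extremal fluid velocities, which then have to be compared. Its diagonal side is protected by a background flow, obtained from conservation of area. Zlato\v s \cite{Z2} discovered that the background flow can be avoided, and that a region whose opening angle tends to $\pi/2$ gives the rate $2/\pi$. His region lies under a dilate of the curve $x_2=x_1\exp(|\log x_1|^{1/2})$, and he checks four pieces of its boundary separately. We use both of his observations.

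What is new here is a function that replaces this side by side analysis. Place the hyperbolic point at the origin and write $x_1+ix_2=e^{-s+i\theta}$. Up to bounded errors, particles move by $\dot s=\Omega\cos2\theta$, $\dot\theta=\Omega\sin2\theta$, where $\Omega=\Omega(s,t)$ is nonnegative and nondecreasing in $s$. In these coordinates, a point $(\sigma(t),0)$ moving with speed $\Omega(\sigma,t)$ is not a saddle: it repels in both directions. We measure the distance from this point by
\[
V=|s-\sigma(t)|+\text{const}\cdot\tan\theta .
\]
One computation shows that if $\omega=1$ on $\{V<R\}$, then $\dot V\ge\frac2\pi R-C$ on all of $\{V=R\}$. So $R$, which is the logarithm of a ratio of lengths, grows exponentially. The only estimate on the velocity that we need is Lemma~\ref{vel}, which follows from two algebraic identities.

\section{Preliminaries}\label{prelim}

We identify $x$ with $z=x_1+ix_2$, $y$ with $w=y_1+iy_2$, and $u$ with $u_1+iu_2$. A bar denotes complex conjugation, and $dy$ is area measure. Let
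\[
D=\{|z-i|\le1\},\qquad D^+=D\cap\{x_1>0\}.
\]
In the coordinates $z=e^{-s+i\theta}$, the half disk $D^+$ is given by
\begin{equation}\label{halfdisk}
0<\theta<\pi/2,\qquad \sin\theta\ge e^{-s}/2 .
\end{equation}

The one result that we quote is classical global regularity \cite{Wol,Kato,MP}. For $\omega_0\in C^\infty(D)$, problem \eqref{euler} has a unique smooth solution for all $t\ge0$. The flow maps $\Phi_t$ of $u$ are diffeomorphisms of $D$, and $\omega(\Phi_t(x),t)=\omega_0(x)$.

Throughout the paper, $\omega_0$ is odd in $x_1$ and $0\le\omega_0\le1$ on $D^+$. By uniqueness, $\omega$ and $u_1$ are odd in $x_1$ at all times. Hence the flow preserves $D^+$, and $0\le\omega\le1$ there. Also $\omega(0,t)=0$ and, since $u$ is tangent to $\partial D$, $u(0,t)=0$.

The Green's function is $G_D(z,w)=\frac1{2\pi}(\log|z-w|-\log|z-w^*|-\log|w-i|)$, where $w^*=i+1/(\bar w+i)$ is the inversion of $w$ in $\partial D$. For $w\in D\setminus\{0,i\}$ we have
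\begin{equation}\label{inv}
\frac1{w^*}=\frac1{\bar w}-i,\qquad\quad |w^*-\zeta|\ge|w-\zeta|\quad\text{for all }\zeta\in D .
\end{equation}
The identity is immediate. The inequality holds because, for $\rho=|w-i|<1$, the perpendicular bisector of $[w,w^*]$ is at distance $(\rho+\rho^{-1})/2\ge1$ from the center of $D$.

\section{The Velocity Lemma}\label{vellemma}

Extend $\omega$ by zero outside $D$, and define
\begin{equation}\label{Omega}
\Omega(s,t)=\frac2\pi\int_{|y|>e^{-s}}\frac{y_1y_2}{|y|^4}\,\omega(y,t)\,dy
=\frac2\pi\int_{-\infty}^s\int_0^{\pi/2}\omega(e^{-\tau+i\theta},t)\sin2\theta\,d\theta\,d\tau .
\end{equation}
This function is continuous and nonnegative. In $s$ it is nondecreasing and Lipschitz with constant $2/\pi$.

The following lemma plays the role of the Key Lemma of \cite{KS}. We only ask for an error $O(|z|)$ in the vector $u$, so there is no need to distinguish components or sectors. Estimates of this form are due to Elgindi and Elgindi--Jeong \cite{E,EJ}; see also \cite{Z1,Z2}.

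\begin{lemma}\label{vel}
There is an absolute constant $M\ge1$ such that, for all $z=e^{-s+i\theta}\in D^+$ and $t\ge0$,
\begin{equation}\label{velest}
\left|\frac{\bar u(z,t)}{z}+\Omega(s,t)\right|\le M .
\end{equation}
\end{lemma}

\begin{proof}
We omit $t$. In complex notation the Biot--Savart law in \eqref{euler} reads
\[
\bar u(z)=\frac1{2\pi i}\int_D\left(\frac1{w-z}-\frac1{w^*-z}\right)\omega\,dy .
\]
Subtract $\bar u(0)=0$ and divide by $z$ to get
\[
\frac{\bar u(z)}z=\frac1{2\pi i}\int_D\bigl(k(w)-k(w^*)\bigr)\,\omega\,dy,\qquad
k(v)=\frac1{v(v-z)}=\frac1{v^2}+\frac{z}{v^2(v-z)} .
\]
For both $v=w$ and $v=w^*$, replace $k(v)$ by $0$ if $|w|\le|z|$, and by $v^{-2}$ if $|w|>|z|$. Since $|v|\ge|w|$ and $|v-z|\ge|w-z|$ by \eqref{inv}, the total error is at most
\[
M_0=\frac1\pi\int_{\mathbb C}\frac{\min\{1,|z|/|w|\}}{|w|\,|w-z|}\,dy .
\]
This integral converges, and the substitution $w\mapsto zw$ shows that it does not depend on $z$. Next replace $(w^*)^{-2}$ by $\bar w^{-2}$. By \eqref{inv} they differ by at most $2/|w|$, so this costs at most $\frac1\pi\int_D|w|^{-1}dy=4/\pi$. What remains is
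\[
\frac1{2\pi i}\int_{|w|>|z|}\bigl(w^{-2}-\bar w^{-2}\bigr)\,\omega\,dy=-\Omega(s),
\]
because $w^{-2}-\bar w^{-2}=-4iy_1y_2/|y|^4$. Take $M=M_0+4/\pi$.
\end{proof}

Along a particle trajectory in $D^+$ we have $-\dot s+i\dot\theta=u/z=e^{-2i\theta}\,\overline{(\bar u/z)}$. Therefore \eqref{velest} gives
\[
|\dot s-\Omega\cos2\theta|\le M,\qquad|\dot\theta-\Omega\sin2\theta|\le M,
\]
where $\Omega=\Omega(s,t)$. In place of $\theta$ we will use the variable
\[
h=2M\tan\theta .
\]
Since $1-\cos2\theta=2\sin^2\theta\le h$ and $\dot h=2M(1+\tan^2\theta)\,\dot\theta$, we obtain
\begin{equation}\label{motion}
|\dot s-\Omega|\le\Omega h+M,\qquad \dot h\ge2\Omega h-\tfrac12h^2-2M^2 .
\end{equation}

\section{The Proof of the Main Theorem}\label{main}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Fix $L\ge160M^2$ and let $\epsilon=e^{-4L}$. Take $\omega_0(x)=f(x_1/\epsilon)$, where $f$ is smooth and odd, $0\le f'\le2$, and $f=1$ on $[1,\infty)$. Then
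\begin{equation}\label{data}
\|\omega_0\|_{L^\infty}=1,\qquad 1<\|\nabla\omega_0\|_{L^\infty}\le2/\epsilon\le e^{8L}.
\end{equation}
Define $R(t)$ and $\sigma(t)$ by
\[
R=L\bigl(1+e^{2t/\pi}\bigr),\qquad\quad
\dot\sigma=\max\{\Omega(\sigma,t),\dot R\},\quad\sigma(0)=R(0)=2L .
\]
As $\Omega$ is uniformly Lipschitz in $s$, the function $\sigma$ is defined and $C^1$ for all $t\ge0$. The maximum serves only to make it evident that $\sigma\ge R$. By our choice of $L$,
\begin{equation}\label{Rdot}
\dot R=\tfrac2\pi(R-L)<\tfrac2\pi R-80M^2 .
\end{equation}
Set
\[
V(z,t)=|s-\sigma(t)|+h,\qquad \TT_t=\{z\in D^+:\ V(z,t)\le R(t)\}.
\]
In the $(s,h)$ plane, $\TT_t$ is the part of a triangle that lies in the fluid. We claim that
\begin{equation}\label{claim}
\omega(\cdot,t)=1\ \text{ on }\TT_t\qquad\text{for all }t\ge0 .
\end{equation}
This implies the theorem. Indeed, the point $e^{-\sigma+i\pi/4}$ lies in $D^+$ by \eqref{halfdisk}, and $V=2M\le R$ there. So $\omega=1$ at this point, while $\omega=0$ at the origin. By \eqref{data},
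\[
\|\nabla\omega(\cdot,t)\|_{L^\infty}\ge e^{\sigma}\ge e^{R}\ge\exp\bigl(Le^{2t/\pi}\bigr)\ge\|\nabla\omega_0\|_{L^\infty}^{\frac18\exp(2t/\pi)} .
\]
It remains to prove \eqref{claim}.

\medskip
\noindent\emph{The first contact.}
Let $Z$ be the closure of $\{x\in D^+:\omega_0(x)<1\}$. It suffices to show that $\Phi_t(Z)$ never meets $\TT_t$. Since $1/\cos\theta\le1+\tan\theta<e^h$, on $\TT_t$ we have
\[
x_1=e^{-s}\cos\theta>e^{-s-h}\ge e^{-\sigma-R}.
\]
Hence $\TT_0\subset\{x_1>\epsilon\}$ is disjoint from $Z$, and $\{(z,t):z\in\TT_t\}$ is closed in $D\times[0,\infty)$. So if $\Phi_t(Z)$ ever meets $\TT_t$, there is a first such time $T>0$. Then some trajectory $z(t)$ in $D^+$ satisfies $V(z(t),t)>R(t)$ for $t<T$, with equality at $T$. Writing $\dot V$ for the left derivative of $V(z(t),t)$ at $T$, we get
\begin{equation}\label{contact}
\dot V\le\dot R(T).
\end{equation}
Moreover, $\omega(\cdot,T)=1$ wherever $V(\cdot,T)<R(T)$. Indeed, a particle at such a point was in $\TT_t$ slightly before time $T$, so it did not start in $Z$. From now on all quantities are evaluated at time $T$.

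\medskip
\noindent\emph{The slope of $\Omega$.}
Let $|\tau-\sigma|<R$; then $\tau>0$ because $\sigma\ge R$. Define $\theta_\pm\in(0,\pi/2)$ by $\sin\theta_-=e^{-\tau}/2$ and $2M\tan\theta_+=R-|\tau-\sigma|$. We know that $\omega(e^{-\tau+i\theta})=1$ for $\theta_-<\theta<\theta_+$. Thus
\[
\int_0^{\pi/2}\omega(e^{-\tau+i\theta})\sin2\theta\,d\theta\ge\sin^2\theta_+-\sin^2\theta_-
=1-\frac{4M^2}{4M^2+(R-|\tau-\sigma|)^2}-\frac{e^{-2\tau}}4 ,
\]
which is also true, trivially, if $\theta_+\le\theta_-$. The integrals of the two fractions over $|\tau-\sigma|<R$ are at most $2\pi M$ and $1/8$. So \eqref{Omega} gives
\begin{equation}\label{slope}
\Omega(s_2)-\Omega(s_1)\ge\tfrac2\pi(s_2-s_1)-5M\qquad\text{for }\ \sigma-R\le s_1\le s_2\le\sigma+R .
\end{equation}
In particular, as $\Omega(\sigma-R)\ge0$, we have $\Omega(\sigma)\ge\frac2\pi R-5M>\dot R$, and so $\dot\sigma=\Omega(\sigma)$. The coordinates of the contact point $z(T)$ satisfy $|s-\sigma|=R-h$, and hence $s-(\sigma-R)\ge h$. Therefore \eqref{slope} also gives
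\begin{equation}\label{gains}
|\Omega(s)-\Omega(\sigma)|\ge\tfrac2\pi(R-h)-5M,\qquad\Omega(s)\ge\tfrac2\pi h-5M .
\end{equation}

\medskip
\noindent\emph{The differential inequality.}
The left derivative of $|s-\sigma|$ along $z(t)$ is $\eta(\dot s-\dot\sigma)$, where $\eta=\pm1$, and $\eta$ is the sign of $s-\sigma$ if $s\ne\sigma$. Since $\Omega$ is nondecreasing and $\dot\sigma=\Omega(\sigma)$, in all cases
\[
\eta(\dot s-\dot\sigma)=|\Omega(s)-\Omega(\sigma)|+\eta\bigl(\dot s-\Omega(s)\bigr).
\]
Now apply \eqref{motion}, and then \eqref{gains} together with $M\ge1$ and $\frac2\pi-\frac12>\frac18$:
\begin{align*}
\dot V&\ge|\Omega(s)-\Omega(\sigma)|+\Omega(s)\,h-\tfrac12h^2-3M^2\\
&\ge\tfrac2\pi R+\tfrac18h^2-6Mh-8M^2\\
&=\tfrac2\pi R+\tfrac18(h-24M)^2-80M^2 .
\end{align*}
By \eqref{Rdot}, this is strictly greater than $\dot R$, contradicting \eqref{contact}. This proves \eqref{claim} and the theorem.
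\end{proof}

\noindent\emph{Remarks.}
1. The particular form of $\omega_0$ was needed only for \eqref{data}. The bound $\|\nabla\omega(\cdot,t)\|_{L^\infty}\ge\exp(Le^{2t/\pi})$ holds for every smooth $\omega_0$ that is odd in $x_1$, takes values in $[0,1]$ on $D^+$, and equals $1$ near $\TT_0$.

\smallskip
\noindent
2. The exponential growth of $\nabla u$ noted in \cite{KS} follows as well. By \eqref{claim}, estimate \eqref{slope} holds at all times. Applying \eqref{velest} at $z=e^{-\sigma+i\pi/4}$, we find
\[
\|\nabla u(\cdot,t)\|_{L^\infty}\ge|u(z,t)|/|z|\ge\tfrac2\pi R-6M\ge\tfrac2\pi Le^{2t/\pi}.
\]

\section{Discussion}\label{disc}

The last computation shows why no background flow is needed. Where $h$ is small, the contact point is far from $\sigma$, and the term $|\Omega(s)-\Omega(\sigma)|$ pushes it out of the triangle. Where $h$ is large, the triangle itself supplies a strain $\Omega(s)\ge\frac2\pi h-5M$, and the term $\Omega(s)h$ takes over. The constant $2M$ in the definition of $h$ is chosen so that this quadratic gain beats the quadratic error in \eqref{motion}.

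The boundary of the disk is essential for one reason: it allows a smooth vorticity to equal $1$ all the way down to the bottom of $\TT_t$, through which no particle can enter. If the wall is replaced by a second axis of odd symmetry, then a continuous vorticity must vanish on that axis, and \eqref{claim} fails already at $t=0$. The argument therefore says nothing about growth in the interior of the fluid.

\end{document}
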